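\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,esint}
\usepackage[margin=2.6cm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\data}{\mathsf{data}}

\begin{document}
\title[Short proofs for nonlocal double phase equations]
{Short proofs of regularity for nonlocal double phase equations with VMO coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short, self-contained proofs of the self-improving property and of the higher H\"older continuity established by Byun, Kim and Kumar for nonlocal double phase equations. For a bounded solution, the second phase can be absorbed into the coefficient of the first. The self-improving property then follows from one test function and Fubini's theorem, and the higher H\"older continuity from one blow-up at an extremal pair of points. The arguments also weaken the hypotheses and enlarge the range of H\"older exponents.

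\medskip
\noindent\textbf{Key words:} Nonlocal double phase operators, self-improving property, VMO coefficients, H\"older continuity, blow-up.

\medskip
\noindent\textit{2020 Mathematics Subject Classification:} 35B65, 35J60, 35R11.
\end{abstract}
\maketitle

\section{Introduction}
This paper deals with the interior regularity of weak solutions to
\begin{equation*}
\mathcal L_{a(\cdot,u),b}\,u=f\quad\text{in }\Omega.\tag{$\mathcal P$}\label{P}
\end{equation*}
Here $\Omega\subset\R^N$, $N\ge2$, is a bounded domain, $2\le p\le q<\infty$, $0<s,t<1$ and, with $J_m(\xi)=|\xi|^{m-2}\xi$,
\[
\mathcal L_{a(\cdot,u),b}\,u(x)=2\,\mathrm{P.V.}\!\int_{\R^N}\Big(a(x,y,u(x),u(y))\frac{J_p(u(x)-u(y))}{|x-y|^{N+ps}}+b(x,y)\frac{J_q(u(x)-u(y))}{|x-y|^{N+qt}}\Big)dy.
\]
Byun, Kim and Kumar \cite{BKK} proved two main theorems on \eqref{P}: a self-improving property for measurable coefficients, and higher H\"older continuity for VMO coefficients. Our aim is to prove both by elementary means.

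Let us recall the earlier work. For $b\equiv0$, H\"older continuity with a small exponent is due to Di Castro, Kuusi and Palatucci \cite{DKP}; see also Cozzi \cite{Coz}. Brasco, Lindgren and Schikorra \cite{BLS} obtained explicit exponents for constant coefficients by iterating difference quotients. Diening and Nowak \cite{DN} treated VMO coefficients, and borderline data, through comparison estimates and fractional maximal functions. Biswas and Topp \cite{BT} and Biswas and Sen \cite{BS} reached higher exponents by the Ishii--Lions method, for bounded data and regular kernels.

H\"older continuity for double phase equations was studied in \cite{DP,FZ,BOS,GKS}. The proof of higher H\"older continuity in \cite{BKK} starts from the estimate of \cite{GKS} for translation invariant kernels. It transfers this estimate to \eqref{P} by an approximation scheme, which needs the self-improving property, the solvability of a Dirichlet problem and a bound up to the boundary.

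The self-improving property was discovered by Kuusi, Mingione and Sire \cite{KMS}. Their fractional Gehring lemma for dual pairs is the basis of \cite{SM} and \cite{BKK}. Other proofs use analytic perturbation of linear operators \cite{ABES} or nonlinear commutators \cite{Sch}. The latter approach was recently extended by Lee and Song \cite{LS}, by means of Littlewood--Paley theory and regularized problems.

We work with Borel coefficients $a$ and $b$, under the following conditions.
\begin{itemize}
\item[(A1)] $a(x,y,z,w)=a(y,x,w,z)$ and $b(x,y)=b(y,x)$.
\item[(A2)] $\Lambda^{-1}\le a\le\Lambda$ and $0\le b\le\Lambda$ for some $\Lambda\ge1$.
\item[(A3)] For each $M>0$, the functions $a(x,y,\cdot,\cdot)$, $x,y\in\R^N$, have a common modulus of continuity on $[-M,M]^2$.
\item[(A4)] For each $M>0$, uniformly in $|z|,|w|\le M$ and in the balls $B=B_r(x_0)\subset\Omega$,
\[
\fint_{B\times B}\Big|a(x,y,z,w)-\fint_{B\times B}a(\cdot,\cdot,z,w)\Big|\,dx\,dy\to0\quad\text{as }r\to0.
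\]
\end{itemize}
Conditions (A1)--(A3) are those of \cite{BKK}. Condition (A4) is weaker than its counterpart there, since it concerns only the diagonal and asks nothing of $b$.

Our proofs rest on three observations. First, where $u$ is bounded, \eqref{P} is an equation with a single phase and a bounded coefficient. Second, testing with $u$ minus its mollification at scale $r$ bounds the energy of all increments shorter than $r$ by that of the increments of length about $r$. Integration in $r$ then gives the self-improving property. Third, if $u$ is not $C^{0,\alpha}$, a blow-up produces an entire fractional $p$-harmonic function $v$ whose increment $v(\cdot+e)-v$ attains its maximum. This increment must be constant, which is incompatible with sublinear growth. We use no Gehring lemma, no comparison problem and no previous regularity theorem. The basic De Giorgi estimates are proved in the appendix, and the two main proofs are independent of each other.

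Several of the devices have a history. The pointwise domination of the second phase by the first is used in \cite{BKK}, and moving a factor that depends on the solution into the coefficient is a familiar step, see for instance \cite[Section 3]{LS}. The second observation is a form of Widman's hole filling \cite{Wid}, carried out in the variable $|x-y|$. Regularity by blow-up goes back to Simon \cite{Sim}, and was applied to nonlocal equations in \cite{Ser,Fall}. We handle the cutoff function with two blow-up sequences, as do Terracini, Verzini and Zilio \cite{TVZ}. Subtracting the equation at two extremal points is the idea of Ishii and Lions \cite{IL}, used for nonlocal operators in \cite{BCI,BT,BS}. We apply it only after passing to the limit, where no error term is left to estimate.

The notation in the following statements is explained in Section \ref{sec:pre}.

\begin{Definition}[Local weak solution]\label{def}
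A function $u\in\mathcal W_\loc(\Omega)\cap L^{p-1}_{ps}(\R^N)\cap L^{q-1}_{qt}(\R^N)$ is a local weak solution to \eqref{P} if
\[
\iint a(x,y,u(x),u(y))J_p(Du)D\phi\,d\mu_1+\iint b\,J_q(Du)D\phi\,d\mu_2=\int f\phi\,dx
\]
for every $\phi\in\mathcal W(\R^N)$ with compact support in $\Omega$ and $f\phi\in L^1$.
\end{Definition}

The solutions considered in \cite[Theorems 1.1 and 1.2]{BKK} are solutions in this sense. We begin with the self-improving property.

\begin{Theorem}\label{thm1}
Let $2\le p\le q\le ps/t$, assume (A1) and (A2), and let $f\in L^\gamma_\loc(\Omega)$ for some $\gamma>1$. Let $u\in L^\infty_\loc(\Omega)$ be a local weak solution to \eqref{P}. For every $M>0$ there are $\delta_1,c>0$, depending only on $\data$, $\gamma$ and $M$, such that
\begin{equation}\label{est}
\begin{aligned}
&\bigg(\rho^{N\delta}\int_{B_{\rho/2}}\fint_{B_{\rho/2}}\Big(\frac{|u(x)-u(y)|^p}{|x-y|^{N+ps}}\Big)^{1+\delta}dx\,dy\bigg)^{\frac1{p'(1+\delta)}}\\
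&\quad\le c\bigg[\Big(\int_{B_{2\rho}}\fint_{B_{2\rho}}\frac{|u(x)-u(y)|^p}{|x-y|^{N+ps}}\,dx\,dy\Big)^{\frac1{p'}}+\rho^s\Big(\fint_{B_{2\rho}}|f|^\gamma dx\Big)^{\frac1\gamma}\\
&\qquad\qquad+\rho^{s-qt}T_{qt}^{q-1}(u;x_0,2\rho)+\rho^{-s(p-1)}\big(T_{ps}^{p-1}(u;x_0,2\rho)+1\big)\bigg]
\end{aligned}
\end{equation}
whenever $0<\delta\le\delta_1$, $\rho\le1$, $B_{2\rho}=B_{2\rho}(x_0)\Subset\Omega$ and $|u|\le M$ in $B_{2\rho}$. Consequently, $u\in W_\loc^{s+\frac{N\delta}{p(1+\delta)},\,p(1+\delta)}(\widetilde\Omega)$ for every open set $\widetilde\Omega\Subset\Omega$ on which $|u|\le M$.
\end{Theorem}

\begin{Remark}
Theorem 1.1 of \cite{BKK} is the case $\gamma=p_*+\delta_0$, where $\delta_0>0$, $p_*=Np'/(N+sp')$ if $ps<N$, and $p_*=1$ otherwise. In the arXiv version of \cite{BKK} the estimate is printed without the factor $\rho^{N\delta}$. This factor appears when the scaling in the last step of that proof is undone, and it cannot be omitted. Indeed, let $v$ be a bounded solution in $B_3$ with $a=1$ and $b=f=0$, not constant in $B_{1/2}$. For $u=v(\cdot/\rho)$, both sides of \eqref{est} are of exact order $\rho^{-s(p-1)}$ as $\rho\to0$.
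\end{Remark}

The second result is the higher H\"older continuity.

\begin{Theorem}\label{thm2}
Let $2\le p\le q<\min\{p_s^*,ps/t\}$, assume (A1)--(A4), and let $f\in L^\gamma_\loc(\Omega)$ with $\gamma>\max\{1,N/(ps)\}$. Then every local weak solution to \eqref{P} belongs to $C^{0,\alpha}_\loc(\Omega)$ whenever
\begin{equation}\label{alpha}
0<\alpha<\min\Big\{1,\frac{ps}{p-1}\Big\}\qquad\text{and}\qquad\alpha\le\frac{ps-N/\gamma}{p-1}.
\end{equation}
\end{Theorem}

\begin{Remark}
This contains \cite[Theorem 1.2]{BKK}, which assumes in addition that $b$ is VMO, and covers the exponents $\alpha<\min\big\{\frac{ps-N/\gamma}{p-1},\frac{qt}{q-1},1\big\}$.
\end{Remark}

The paper is arranged as follows. Section \ref{sec:pre} fixes the notation and removes the second phase. Theorems \ref{thm1} and \ref{thm2} are proved in Sections \ref{sec:si} and \ref{sec:hol}. The appendix contains the De Giorgi estimates.

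\section{Preliminaries}\label{sec:pre}
\subsection{Notation}
We write $p'=p/(p-1)$ and $v_\pm=\max\{\pm v,0\}$. We set $p_s^*=Np/(N-ps)$ if $ps<N$, and $p_s^*=\infty$ otherwise. The gradient is denoted by $\nabla$, while
\[
Dv=v(x)-v(y),\qquad d\mu_1=\frac{dx\,dy}{|x-y|^{N+ps}},\qquad d\mu_2=\frac{dx\,dy}{|x-y|^{N+qt}}.
\]
Integrals without a domain extend over the whole space. Constants $c$ may change from line to line, and $\data=(N,s,t,p,q,\Lambda)$. Throughout, $\eta\in C_c^\infty(B_1)$ is a fixed function with $0\le\eta\le1$ and $\eta=1$ in $B_{1/2}$.

\subsection{Function spaces}
Put $[v]^p_{W^{s,p}(U)}=\iint_{U\times U}|Dv|^pd\mu_1$. Let $\mathcal W(U)$ be the space of all $v\in W^{s,p}(U)\cap L^q(U)$ with $\iint_{U\times U}b|Dv|^qd\mu_2<\infty$. If $qt\le ps$, then every bounded, compactly supported function in $W^{s,p}(\R^N)$ lies in $\mathcal W(\R^N)$. The space $L^{p-1}_{ps}(\R^N)$ is defined by the condition $\int|v|^{p-1}(1+|y|)^{-N-ps}dy<\infty$, and
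\[
T^{p-1}_{ps}(v;x_0,R)=R^{ps}\int_{\R^N\setminus B_R(x_0)}\frac{|v(y)|^{p-1}}{|y-x_0|^{N+ps}}\,dy.
\]
We define $L^{q-1}_{qt}(\R^N)$ and $T_{qt}$ in the same way. We use the embedding $W^{s,p}(B)\subset L^\ell(B)$ for balls $B$ and $1\le\ell<p_s^*$; see \cite{DPV}.

\subsection{Reduction to one phase}
If $u$ solves \eqref{P}, then $u(x_0+\rho\,\cdot)$ solves an equation of the same form, with coefficients
\begin{equation}\label{scale}
a(x_0+\rho x,x_0+\rho y,z,w),\qquad\rho^{ps-qt}b(x_0+\rho x,x_0+\rho y)
\end{equation}
and right-hand side $\rho^{ps}f(x_0+\rho x)$. For $\rho\le1$ and $qt\le ps$, this preserves each of (A1)--(A4).

When $a=A(x,y)$ and $b=0$ we write the operator as $\mathcal L_A$, and we take $q=p$ and $t=s$ in Definition \ref{def}. The coefficient $A$ is always symmetric and lies between two positive constants. Note that $\mathcal L_A(\lambda v+k)=J_p(\lambda)\mathcal L_Av$ for $\lambda,k\in\R$.

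\begin{Lemma}\label{reduce}
Assume (A1), (A2) and $qt\le ps$. Let $u$ be a local weak solution to \eqref{P} with $|u|\le M$ in $B_2\Subset\Omega$, and set
\begin{equation}\label{A}
\bar u=u\chi_{B_2},\qquad A(x,y)=a(x,y,u(x),u(y))+\chi_{B_2\times B_2}\,b(x,y)|Du|^{q-p}|x-y|^{ps-qt}.
\end{equation}
Then $\Lambda^{-1}\le A\le c$ and $\mathcal L_A\bar u=g$ in $B_{3/2}$, where $c=c(\data,M)$ and
\[
|g-f|\le c\big(1+T_{ps}^{p-1}(u;0,2)+\|b\|_{L^\infty}T_{qt}^{q-1}(u;0,2)\big)\quad\text{in }B_{3/2}.
\]
\end{Lemma}

\begin{proof}
The bounds on $A$ hold because $q\ge p$ and $ps\ge qt$. By truncation it is enough to consider bounded test functions supported in $B_{3/2}$, and these are admissible in both equations. On $B_2\times B_2$ the two weak formulations have the same integrand. By symmetry, the remaining pairs are accounted for by setting
\[
g(x)=f(x)+2\int_{\R^N\setminus B_2}\Big(A\,\frac{J_p(u(x))-J_p(Du)}{|x-y|^{N+ps}}-b\,\frac{J_q(Du)}{|x-y|^{N+qt}}\Big)dy.
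\]
Since $|x-y|\ge|y|/4$ in this integral, the bound on $g-f$ follows.
\end{proof}

\section{Self-improving properties}\label{sec:si}
In this section $u$ satisfies the hypotheses of Theorem \ref{thm1} with $x_0=0$ and $\rho=1$. We take $v=\bar u$, $A$ and $g$ from Lemma \ref{reduce}, and constants depend only on $\data$, $\gamma$ and $M$. Define a number $K\ge1$ and a measure $\nu$ on $\R^N$ by
\[
K=\big(1+[v]^{p-1}_{W^{s,p}(B_2)}+\|g\|_{L^\gamma(B_1)}\big)^{p'},\qquad
d\nu(h)=\Big(\int\eta^p(x)|v(x+h)-v(x)|^pdx\Big)\frac{dh}{|h|^{N+ps}}.
\]
Treating $|h|<1$ and $|h|\ge1$ separately, we see that $\nu(\R^N)\le cK$.

\begin{Lemma}\label{hole}
Let $\vartheta=\min\{1,p/\gamma'\}$ and $\beta=\min\{1-s,s\vartheta\}$. For every $r>0$,
\begin{equation}\label{holeineq}
\nu(B_r)\le c\int\min\Big\{\frac{|h|}r,\frac r{|h|}\Big\}^sd\nu(h)+cK\min\{r,1\}^\beta.
\end{equation}
\end{Lemma}

\begin{proof}
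Since $\nu(\R^N)\le cK$, we may assume $r<1/4$. Denote the integral in \eqref{holeineq} by $X$. Let $v_r$ be the standard mollification of $v$ at scale $r$, and put
\[
m(x)=\Big(\fint_{B_{2r}}|v(x+h)-v(x)|^pdh\Big)^{1/p}.
\]
Subtracting the constant $v(x)$ before mollifying, we find
\begin{equation}\label{moll}
|v(x)-v_r(x)|+r\sup_{B_r(x)}|\nabla v_r|\le c\,m(x).
\end{equation}
Moreover, by Fubini's theorem,
\begin{equation}\label{mX}
r^{-ps}\int\eta^pm^pdx=c\int_{B_{2r}}\Big(\frac{|h|}r\Big)^{N+ps}d\nu\le cX\le cK.
\end{equation}
We test the equation with $\phi=\eta^p(v-v_r)$. This gives $I_1+I_2=I_3$, where $I_1$ and $I_2$ are the integrals of $AJ_p(Dv)D\phi\,d\mu_1$ over $\{|x-y|<r\}$ and $\{|x-y|\ge r\}$, and $I_3=\int g\phi\,dx$.

\textbf{Estimate of $I_1$.} We have $D\phi=\eta^p(x)(Dv-Dv_r)+(v-v_r)(y)D(\eta^p)$. The last term is at most $cM|x-y|$ in absolute value, and for $|x-y|<r$ it vanishes unless $x,y\in B_2$. By Young's and H\"older's inequalities, \eqref{moll} and \eqref{mX},
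\[
I_1\ge\frac{\nu(B_r)}{2\Lambda}-c\iint_{|x-y|<r}\eta^p(x)|Dv_r|^pd\mu_1-c\,[v]^{p-1}_{W^{s,p}(B_2)}r^{1-s}
\ge\frac{\nu(B_r)}{2\Lambda}-cX-cKr^{1-s}.
\]

\textbf{Estimate of $I_2$.} By symmetry and \eqref{moll},
\[
|I_2|\le c\int\eta^p(x)\int_{|h|\ge r}|v(x+h)-v(x)|^{p-1}m(x)\frac{dh}{|h|^{N+ps}}\,dx.
\]
The inequality $\xi^{p-1}m\le\lambda\xi^p+\lambda^{1-p}m^p$, with $\lambda=(r/|h|)^s$, and \eqref{mX} give
\[
|I_2|\le c\int_{|h|\ge r}\Big(\frac r{|h|}\Big)^sd\nu+c\,r^{-ps}\int\eta^pm^pdx\le cX.
\]

\textbf{Estimate of $I_3$.} The function $\phi$ is supported in $B_1$ and bounded by $2M$. Also $\|\phi\|_{L^p}^p\le cKr^{ps}$, by \eqref{moll} and \eqref{mX}. Hence
\[
|I_3|\le\|g\|_{L^\gamma(B_1)}\|\phi\|_{L^{\gamma'}}\le cK^{1/p'}\|\phi\|_{L^p}^\vartheta\le cKr^{s\vartheta}.
\]
The three estimates prove \eqref{holeineq}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm1}}]
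Let first $x_0=0$ and $\rho=1$. For $0<\epsilon\le\beta/2$ and $\tau>0$, the quantity $Z_\tau=\int\max\{|h|,\tau\}^{-\epsilon}d\nu$ is finite. We multiply \eqref{holeineq} by $\epsilon r^{-1-\epsilon}$ and integrate over $r>\tau$. By Fubini's theorem the left-hand side becomes $Z_\tau$. On the right we use $\epsilon\le s/2$, which gives
\[
\int_\tau^\infty\min\Big\{\frac{|h|}r,\frac r{|h|}\Big\}^s\frac{dr}{r^{1+\epsilon}}\le\frac3s\min\{|h|^{-\epsilon},\tau^{-\epsilon}\},
\qquad
\epsilon\int_0^\infty\min\{r,1\}^\beta\frac{dr}{r^{1+\epsilon}}\le2.
\]
Thus $Z_\tau\le c\epsilon Z_\tau+cK$, with $c$ independent of $\epsilon$ and $\tau$. For all small $\epsilon$ we absorb the first term and let $\tau\to0$, obtaining $\int|h|^{-\epsilon}d\nu\le cK$. With $\epsilon=(N+ps)\delta$ it follows that
\[
\int_{B_{1/2}}\int_{B_{1/2}}\Big(\frac{|Du|^p}{|x-y|^{N+ps}}\Big)^{1+\delta}dx\,dy\le(2M)^{p\delta}\int|h|^{-\epsilon}d\nu\le cK\le cK^{1+\delta}.
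\]
Together with the bound on $g$ in Lemma \ref{reduce}, this is \eqref{est} on the unit ball, with the factor $\|b\|_{L^\infty}$ in front of $T_{qt}^{q-1}$. Applying it to $u(x_0+\rho\,\cdot)$, using \eqref{scale} and dividing by $\rho^{s(p-1)}$, we get \eqref{est} in general. The last assertion follows by covering, because $(N+ps)(1+\delta)=N+\big(s+\frac{N\delta}{p(1+\delta)}\big)p(1+\delta)$.
\end{proof}

\section{The H\"older continuity}\label{sec:hol}
We need the following two facts from De Giorgi's theory. They are proved in the appendix.

\begin{Lemma}\label{DG}
Let $\gamma>\max\{1,N/(ps)\}$.
\begin{itemize}
\item[(i)] If (A1) and (A2) hold, $q<p_s^*$, $qt\le ps$ and $f\in L^\gamma_\loc(\Omega)$, then every local weak solution to \eqref{P} is locally bounded.
\item[(ii)] Let $\Lambda^{-1}\le A\le\Lambda$ and $\mathcal L_Av=g$ in $B_R$, with $\|v\|_{L^\infty(B_R)}+T_{ps}(v;0,R)+\|g\|_{L^\gamma(B_R)}\le H$. Then, for $r<R$,
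\[
\|v\|_{C^{0,\sigma}(B_r)}+[v]_{W^{s,p}(B_r)}\le c(N,s,p,\Lambda,\gamma,r,R,H),\qquad\sigma=\sigma(N,s,p,\Lambda,\gamma)>0.
\]
\end{itemize}
\end{Lemma}

The next lemma rules out the blow-up limit. Its first step is a direct proof of the known fact that weak solutions are viscosity solutions \cite{KKL}, in the form that we need.

\begin{Lemma}\label{rigid}
Let $0<\alpha<\min\{1,ps/(p-1)\}$, $\theta\in[0,1]$ and $|e|=1$. There is no continuous weak solution of $\mathcal L_1v=0$ in $\R^N$ such that
\begin{equation}\label{extremal}
v(x)-v(y)\le\theta+(1-\theta)|x-y|^\alpha\quad\text{for all }x,y\in\R^N,\qquad v(e)-v(0)=1.
\end{equation}
\end{Lemma}

\begin{proof}
Suppose that $v$ is such a solution. Since $\alpha(p-1)<ps$, dominated convergence shows that, for each $r>0$, the function
\[
F_r(x)=\int_{|h|\ge r}\frac{J_p(v(x)-v(x+h))}{|h|^{N+ps}}\,dh
\]
is continuous.

\textbf{Step 1: Contact points.} We claim that if $\varphi$ is $C^2$ near $x_0$ and $v-\varphi$ has a local maximum at $x_0$, then $\limsup_{r\to0}F_r(x_0)\le0$.

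After adding $|x-x_0|^2$ and a constant to $\varphi$, we may assume that $x_0$ is the only maximum point of $v-\varphi$ on a closed ball $\overline B_\rho(x_0)$, and that the maximum is $0$. Fix $r<\rho/2$. For small $\tau>0$, the function $\zeta=(v-\varphi+\tau)_+\chi_{B_\rho(x_0)}$ is a nonzero test function supported in $B_{\rho/2}(x_0)$. Its support shrinks to $x_0$ as $\tau\to0$.

If $|x-y|<r$ and $D\zeta\ne0$, then $x,y\in B_\rho(x_0)$ and $D\zeta$ has the sign of $Dv-D\varphi$. Hence $J_p(Dv)D\zeta\ge J_p(D\varphi)D\zeta$ for such pairs, and the equation gives
\begin{align*}
2\int\zeta F_r\,dx&\le-\iint_{|x-y|<r}J_p(D\varphi)D\zeta\,d\mu_1\\
&=\int\zeta(x)\int_{|h|<r}\frac{J_p(\varphi(x+h)-\varphi(x))-J_p(\varphi(x)-\varphi(x-h))}{|h|^{N+ps}}\,dh\,dx.
\end{align*}
The equality comes from a translation in $x$ for each fixed $h$. As $p\ge2$, the numerator is at most $c|h|^{p-2}|h|^2$ in absolute value, with $c=c(p,\varphi)$. Dividing by $\int\zeta\,dx$ and letting $\tau\to0$, we get $F_r(x_0)\le cr^{p(1-s)}$. This proves the claim.

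\textbf{Step 2: The two extremal points.} By \eqref{extremal}, the function $v(x)-(1-\theta)|x|^\alpha$ is maximal at $x=e$, and $-v(y)-(1-\theta)|e-y|^\alpha$ is maximal at $y=0$. Step 1, applied to $v$ and to $-v$, yields
\[
\limsup_{r\to0}\int_{|h|\ge r}\frac{J_p(v(e)-v(e+h))-J_p(v(0)-v(h))}{|h|^{N+ps}}\,dh\le0.
\]
The integrand is nonnegative, because $v(e+h)-v(h)\le1=v(e)-v(0)$. Being continuous, it vanishes for every $h\ne0$. At $h=e$ this means that $v(2e)-v(e)=1$. Therefore
\[
2=v(2e)-v(0)\le\theta+(1-\theta)2^\alpha<2,
\]
a contradiction.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm2}}]
By Lemma \ref{DG}(i), $u$ is locally bounded. In view of \eqref{scale}, it suffices to assume $B_2\Subset\Omega$ and to prove that $u\in C^{0,\alpha}(B_{1/2})$. Lemma \ref{reduce} gives $\mathcal L_A\bar u=g$ in $B_{3/2}$, with $\bar u\in L^\infty(\R^N)$ and $g\in L^\gamma(B_{3/2})$. By Lemma \ref{DG}(ii), $\bar u$ is continuous in $B_{3/2}$, so $w=\eta\bar u$ is continuous with compact support. Suppose that $w\notin C^{0,\alpha}(\R^N)$. Below, constants do not depend on $k$.

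\textbf{Step 1: An extremal pair.} The numbers
\[
L_k=\sup_{x\ne y}\frac{w(x)-w(y)-1/k}{|x-y|^\alpha}
\]
tend to infinity, so they are positive for large $k$. The quotient is negative if $|x-y|$ is small or if $x,y\notin B_1$, and it tends to zero uniformly as $|x-y|\to\infty$. Hence the supremum is attained at a pair $(x_k,y_k)$ with at least one point in $B_1$. Put
\[
r_k=|x_k-y_k|,\qquad e_k=\frac{x_k-y_k}{r_k},\qquad\lambda_k=w(x_k)-w(y_k)=\frac1k+L_kr_k^\alpha,\qquad\theta_k=\frac1{k\lambda_k}\in(0,1).
\]
Since $w$ is bounded, $r_k\to0$, and so $y_k\in B_{5/4}$ for large $k$. Define
\[
w_k(x)=\frac{w(y_k+r_kx)-w(y_k)}{\lambda_k},\qquad v_k(x)=\eta(y_k)\,\frac{\bar u(y_k+r_kx)-\bar u(y_k)}{\lambda_k}.
\]
By the definition of $L_k$,
\begin{equation}\label{wk}
w_k(x)-w_k(y)\le\theta_k+(1-\theta_k)|x-y|^\alpha,\qquad w_k(0)=0,\qquad w_k(e_k)=1.
\end{equation}
Moreover, since $\eta\in C^{0,\alpha}(\R^N)$ and $\lambda_k\ge L_kr_k^\alpha$,
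\begin{equation}\label{close}
|w_k(x)-v_k(x)|=\frac{|\bar u(y_k+r_kx)|\,|\eta(y_k+r_kx)-\eta(y_k)|}{\lambda_k}\le\frac{c|x|^\alpha}{L_k}.
\end{equation}
In particular,
\begin{equation}\label{growth}
|v_k(x)|\le c(1+|x|)^\alpha\quad\text{in }\R^N.
\end{equation}

\textbf{Step 2: The rescaled equations.} We have $\mathcal L_{A_k}v_k=g_k$ in $B_{1/(4r_k)}$, where
\[
A_k(x,y)=A(y_k+r_kx,y_k+r_ky),\qquad g_k(x)=\Big(\frac{\eta(y_k)}{\lambda_k}\Big)^{p-1}r_k^{ps}\,g(y_k+r_kx).
\]
By \eqref{alpha},
\[
\|g_k\|_{L^\gamma(B_{1/(4r_k)})}\le L_k^{1-p}\,r_k^{ps-N/\gamma-\alpha(p-1)}\|g\|_{L^\gamma(B_{3/2})}\to0.
\]
Next let $a_k(x,y)=a(y_k+r_kx,y_k+r_ky,u(y_k),u(y_k))$. The second term of $A$ in \eqref{A} is at most $c|x-y|^{ps-qt}$, and $ps>qt$. Together with (A3) and the continuity of $u$, this shows that $A_k-a_k\to0$ locally uniformly. Let $c_{k,R}$ be the mean of $a_k$ over $B_R\times B_R$. By (A4), $a_k-c_{k,R}\to0$ in $L^1(B_R\times B_R)$ for each $R\ge1$, and consequently $c_{k,R}-c_{k,1}\to0$. Along a subsequence $c_{k,1}$ converges to a constant $A_\infty>0$. Then $A_k\to A_\infty$ in $L^1_\loc(\R^{2N})$ and, along a further subsequence, almost everywhere.

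\textbf{Step 3: The limit.} Since $\alpha(p-1)<ps$, \eqref{growth} bounds the tails of $v_k$. By Lemma \ref{DG}(ii), for each $R$ the functions $v_k$ with $k$ large are bounded in $C^{0,\sigma}(B_R)\cap W^{s,p}(B_R)$. Passing to a subsequence, we have $v_k\to v$ locally uniformly, $\theta_k\to\theta$ and $e_k\to e$. Fatou's lemma gives $v\in W^{s,p}_\loc(\R^N)$, and \eqref{wk} and \eqref{close} show that $v$ satisfies \eqref{extremal}.

Let $\phi\in C_c^\infty(B_R)$ and $0<\tau<1$. By H\"older's inequality,
\[
\iint_{|x-y|<\tau}\big|A_kJ_p(Dv_k)D\phi\big|\,d\mu_1\le c\,[v_k]^{p-1}_{W^{s,p}(B_{R+1})}\tau^{1-s}\le c\,\tau^{1-s},
\]
and the same bound holds for $v$. On $\{|x-y|\ge\tau\}$ the integrand converges almost everywhere. By \eqref{growth} it is dominated there by $c(1+|x|+|y|)^{\alpha(p-1)}(|\phi(x)|+|\phi(y)|)$, which is $\mu_1$-integrable on that set. Letting $k\to\infty$ in the equation and then $\tau\to0$, we obtain
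\[
A_\infty\iint J_p(Dv)D\phi\,d\mu_1=0.
\]
By mollification this extends to all compactly supported $\phi\in W^{s,p}(\R^N)$. Thus $\mathcal L_1v=0$ in $\R^N$, contrary to Lemma \ref{rigid}. We conclude that $w\in C^{0,\alpha}(\R^N)$, and $u=w$ in $B_{1/2}$.
\end{proof}

\appendix
\section{Boundedness and continuity results}
Here we prove Lemma \ref{DG}. The method is the standard nonlocal version of De Giorgi's, as in \cite{CCV,DKP,Coz}. In the next two lemmas $u$ is a local weak solution to \eqref{P} under the hypotheses of Lemma \ref{DG}(i), and $B_4\Subset\Omega$. Regarding $a(x,y,u(x),u(y))$ as a fixed coefficient, we may apply these lemmas to $\pm u-k$ for any constant $k$. For $w\ge0$ we set
\[
\mathcal T(w)=\int\Big(\frac{w^{p-1}}{(1+|y|)^{N+ps}}+\frac{w^{q-1}}{(1+|y|)^{N+qt}}\Big)dy.
\]
We also put $\ell=\max\{q,p\gamma'\}$. The assumptions on $q$ and $\gamma$ say that $\ell<p_s^*$, so $u\in L^\ell(B_4)$.

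\begin{Lemma}\label{cacc}
Let $w=u_+$ and $1\le r<R\le4$. Then, with $c=c(\data)$,
\[
[w]^p_{W^{s,p}(B_r)}+\int_{B_r}w\,dx\int_{B_r}u_-^{p-1}dy\le\frac c{(R-r)^{N+q}}\int_{B_R}\big(w^p+w^q+(\mathcal T(w)+|f|)w\big)dx.
\]
\end{Lemma}

\begin{proof}
Take $\psi\in C_c^\infty(B_{(r+R)/2})$ with $0\le\psi\le1$, $\psi=1$ in $B_r$ and $|\nabla\psi|\le c/(R-r)$. We test with $\phi=\psi^qw$. For $m\in\{p,q\}$ we claim that
\begin{equation}\label{point}
J_m(Du)D\phi\ge\tfrac12\min\{\psi(x),\psi(y)\}^q\big(|Dw|^m+w(x)u_-(y)^{m-1}\big)-c\,(w(x)+w(y))^m|D\psi|^m.
\end{equation}
The product $w(x)u_-(y)$ vanishes unless $u(x)>u(y)$, and the other terms are symmetric. So we may assume $u(x)\ge u(y)$. If $u(y)<0$, the left-hand side equals $\psi(x)^qw(x)(w(x)+u_-(y))^{m-1}$, and \eqref{point} holds because $m\ge2$. If $u(y)\ge0$, then $Du=Dw\ge0$ and
\[
D\phi\ge\bar\psi^{\,q}Dw-q\,\bar\psi^{\,q-1}w(x)|D\psi|,\qquad\bar\psi=\max\{\psi(x),\psi(y)\}.
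\]
Now \eqref{point} follows from Young's inequality, since $(q-1)m'\ge q$.

We use \eqref{point} on $B_R\times B_R$, discarding the nonnegative term when $m=q$. For $x\in B_R$ and $y\notin B_R$ we have $J_m(Du)D\phi\ge-w(y)^{m-1}\phi(x)$, and $|x-y|\ge(R-r)(1+|y|)/c$ if $\phi(x)\ne0$. The pairs with $x$ and $y$ interchanged contribute the same amount. Integrating these inequalities in the weak formulation proves the lemma.
\end{proof}

\begin{Lemma}\label{small}
For every $H>0$ there is $\epsilon_0=\epsilon_0(\data,\gamma,H)\in(0,1)$ such that $u\le1/2$ in $B_1$ whenever $\mathcal T(u_+)+\|f\|_{L^\gamma(B_2)}\le H$ and $\int_{B_2}u_+^\ell\,dx\le\epsilon_0$.
\end{Lemma}

\begin{proof}
For $j\ge0$ set
\[
r_j=1+2^{-j},\quad k_j=\frac{1-2^{-j}}2,\quad w_j=(u-k_j)_+,\quad Y_j=\int_{B_{r_j}}w_j^\ell\,dx,\quad S_j=B_{r_j}\cap\{u>k_{j+1}\}.
\]
Then $Y_j\le Y_0\le1$. On $S_j$ we have $w_j\ge\max\{w_{j+1},2^{-j-2}\}$. Hence $\int_{S_j}w_{j+1}^m\,dx\le c^{j+1}Y_j$ for $0\le m\le\ell$. Lemma \ref{cacc} for $u-k_{j+1}$ and H\"older's inequality give
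\[
\|w_{j+1}\|^p_{W^{s,p}(B_{r_{j+1}})}\le c^{j+1}\big(Y_j+Y_j^{1/\gamma'}\big)\le c^{j+1}Y_j^{p/\ell}.
\]
Fix $\ell_1\in(\ell,p_s^*)$ and put $\omega=1-\ell/\ell_1>0$. By the H\"older and Sobolev inequalities,
\[
Y_{j+1}\le\|w_{j+1}\|^\ell_{L^{\ell_1}(B_{r_{j+1}})}|S_j|^\omega\le c_0^{j+1}Y_j^{1+\omega}
\]
for some $c_0=c_0(\data,\gamma,H)>1$. If $Y_0\le c_0^{-1/\omega-1/\omega^2}$, induction gives $Y_j\le c_0^{-j/\omega}Y_0\to0$, which is the assertion.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{DG}}]
(i) By \eqref{scale} we may assume $B_4\Subset\Omega$, and it suffices to bound $u$ in $B_1$. For $k>0$ we have $\mathcal T((\pm u-k)_+)\le\mathcal T(|u|)$, and $\int_{B_2}(\pm u-k)_+^\ell\,dx\to0$ as $k\to\infty$. Lemma \ref{small} gives $|u|\le k+1/2$ in $B_1$ for large $k$.

(ii) Let $\kappa\in(0,1/2]$ be a constant, fixed below in terms of $N,s,p,\Lambda,\gamma$. We cover $B_r$ by small balls. In each of them we rescale, apply Lemma \ref{reduce} with $b=0$, rescale again and divide by a constant. This reduces the proof to the case
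\[
|v|\le1\ \text{ in }\R^N,\qquad\mathcal L_Av=g\ \text{ in }B_5,\qquad\|g\|_{L^\gamma(B_4)}\le\kappa^{p-1},
\]
in which we must bound $[v]_{W^{s,p}(B_2)}$ and prove a power decay of the oscillation at the origin. The first bound is Lemma \ref{cacc} for $\pm v$. For the second we construct closed intervals $[-1,1]=I_0\supset I_1\supset\cdots$ such that
\[
|I_j|=2\cdot4^{-j\sigma}\qquad\text{and}\qquad v\in I_j\ \text{ a.e. in }B_{4^{1-j}}.
\]

Suppose that $I_0,\dots,I_j$ are given, and let $c_j$ be the midpoint of $I_j$. The function $v_j(x)=4^{j\sigma}(v(4^{-j}x)-c_j)$ satisfies $|v_j|\le1$ in $B_4$. If $4^i\le|x|<4^{i+1}$ with $i\ge1$, then $v(4^{-j}x)$ lies in $I_{(j-i)_+}\supset I_j$, so that $|v_j(x)|\le2\cdot4^{i\sigma}-1\le2|x|^\sigma-1$. If $\sigma(p-1)\le ps-N/\gamma$, the right-hand side of the equation for $v_j$ again has $L^\gamma(B_4)$ norm at most $\kappa^{p-1}$.

Changing the sign if necessary, assume that $v_j\le0$ on at least half of $B_2$. Put $z=1+(v_j-1)/\kappa$. Its equation has a right-hand side of norm at most $1$, and
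\[
z\le1\ \text{ in }B_4,\qquad z_+\le1+\frac2\kappa(|x|^\sigma-1)_+\ \text{ in }\R^N,\qquad z_-\ge\frac1{2\kappa}\ \text{ on half of }B_2.
\]
By dominated convergence, $\mathcal T(z_+)\le\mathcal T(1)+1$ once $\sigma$ is small in terms of $\kappa$. Lemma \ref{cacc} with $r=2$ and $R=4$ then gives
\[
\int_{B_2}z_+^\ell\,dx\le\int_{B_2}z_+\,dx\le c\,\kappa^{p-1},
\]
with $c$ independent of $\kappa$, $\sigma$ and $j$. We first fix $\kappa$ so that $c\kappa^{p-1}\le\epsilon_0$, where $\epsilon_0$ corresponds to $H=\mathcal T(1)+2$ in Lemma \ref{small}. We then fix $\sigma$ so small that the two conditions above hold and $2-\kappa/2\le2\cdot4^{-\sigma}$. Lemma \ref{small} yields $z\le1/2$ in $B_1$, that is, $-1\le v_j\le1-\kappa/2$ in $B_1$. This provides $I_{j+1}$ and completes the proof.
\end{proof}

\end{document}
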